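\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\HLS}{\operatorname{HLS}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
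\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sX}{\mathsf X}
\newcommand{\Waff}{W_{\mathrm{aff}}}

\title[Reciprocity for multisets and reductive groups]{Reciprocity of Hall--Littlewood--Schubert Series for Multisets, Reflection Groups and Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin and Bauer proved self-reciprocity of the skew Hall--Littlewood--Schubert series, and asked for an extension to arbitrary multisets. We give one, with explicit weights and an independent variable for each letter. We then remove the restriction to type~$A$. Every polyhedral cone with a finite reflection symmetry group has a self-reciprocal Hall--Littlewood--Schubert series. For split reductive groups, we count points of the affine Grassmannian by generalized tableaux, prove a reciprocity law for the resulting series, and determine when it is self-reciprocal.
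\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hall--Littlewood--Schubert series of Maglione and Voll~\cite{MV} and the generalized Igusa functions of Carnevale, Schein and Voll~\cite{CSV} are weighted sums over chains in finite posets. They arise in lattice enumeration, and inverting their variables multiplies them by a signed monomial. Adin and Bauer~\cite[Theorem~1.4]{AB} proved this self-reciprocity for a common generalization, built from sub-multisets of $\{0^r,1,\dots,n\}$. They asked for weights that do the same for an arbitrary multiset~\cite[Problem~6.2]{AB}.

We solve this problem in Theorem~\ref{t:multiset}. We then extend reciprocity to all finite reflection groups (Theorem~\ref{t:cone}), and extend both reciprocity and lattice enumeration to split reductive groups (Theorem~\ref{t:group}).

\begin{defn}\label{d:series}
Let $P$ be a finite poset with least element $\hat0$ and greatest element $\hat1\ne\hat0$, and let $w_{a,b}\in\ZZ[\bfY]$ for $a,b\in P$. The \emph{$\HLS$ series} of these weights is
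\[
 \sum_{k\ge0}\ \sum_{\hat0<c_1<\dots<c_k\le\hat1}\
 \prod_{j=0}^{k}w_{c_j,c_{j+1}}\prod_{j=1}^k\frac{X_{c_j}}{1-X_{c_j}},
 \qquad c_0\coloneqq\hat0,\quad c_{k+1}\coloneqq\hat1 .
\]
\end{defn}

Let $A=(m_0,\dots,m_n)\in\NN_0^{n+1}$. As in~\cite{AB}, let $P_A$ be the set of integer tuples $a=(a_0,\dots,a_n)$ with $0\le a_i\le m_i$. Put $s_i(a)\coloneqq a_0+\dots+a_{i-1}$, so that $s_0(a)=0$. In the \emph{tableau order}, $a\le_t b$ means $s_i(a)\le s_i(b)$ for all $i\le n+1$.

\begin{defn}\label{d:multiset}
For $0\le a,b\le m$ and $d\ge0$, let
\[
 \psi^{m}_{a,b}(d;Y)\coloneqq\sum_{k\ge0}Y^{k(b-a+k)}
 \binom{b}{a-k}_{Y}\binom{m-b}{k}_{Y}\prod_{j=0}^{k-1}(1-Y^{d-j}).
\]
For $a\le_t b$ in $P_A$, let
\[
 w_{a,b}\coloneqq\prod_{i=0}^n\psi^{m_i}_{a_i,b_i}\bigl(s_i(b)-s_i(a);Y_i\bigr),
\]
and let $w_{a,b}\coloneqq0$ if $a\not\le_t b$. Given several tuples $\underline A=(A_1,\dots,A_g)$, with $A_i=(m_{i,0},\dots,m_{i,n_i})$, equip $P_{A_1}\times\dots\times P_{A_g}$ with the product of these weights, using variables $Y_{i,j}$ in the $i$-th factor. Denote its $\HLS$ series by $\HLS_{\underline A}$.
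\end{defn}

\begin{example}
For $m=1$ and $m=2$, the matrices $(\psi^m_{a,b}(d;Y))_{a,b}$ are
\[
 \begin{pmatrix}1&1\\1-Y^d&1\end{pmatrix},\qquad
 \begin{pmatrix}1&1&1\\(1+Y)(1-Y^d)&1+Y-Y^{d+1}&1+Y\\(1-Y^d)(1-Y^{d-1})&1-Y^d&1\end{pmatrix}.
\]
Also $\psi^m_{a,b}(0;Y)=\binom ba_Y$. Hence $A=(r,1,\dots,1)$ gives exactly the weights of~\cite{AB}.
\end{example}

\begin{theorem}[Reciprocity for multisets]\label{t:multiset}
For every $\underline A$ with $N\coloneqq\sum_{i,j}m_{i,j}\ge1$,
\[
 \HLS_{\underline A}(\bfY^{-1};\bfX^{-1})=(-1)^NX_{\hat1}K(\bfY)^{-1}\HLS_{\underline A}(\bfY;\bfX),
\]
where
\[
 K(\bfY)=\prod_{i=1}^g\prod_{j=0}^{n_i}Y_{i,j}^{\binom{m_{i,j}}2+m_{i,j}(m_{i,0}+\dots+m_{i,j-1})}.
\]
\end{theorem}

The case $A_i=(r_i,1,\dots,1)$ is~\cite[Theorem~1.4]{AB}. The series $\HLS_A$ counts lattices by their intersections with a partial flag (Corollary~\ref{c:flags}), as the series of~\cite{MV} does for a complete flag.

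Subsets of $[N]$ are the faces of the orthant $\RR_{\ge0}^N$, and sub-multisets are orbits of faces under a Young subgroup. This suggests the following setting. Let $W$ be a finite reflection group on a Euclidean space $V\ne0$, with simple reflections $S$ and positive roots $\Phi^+$. An \emph{invariant cone} is a $W$-stable, pointed, full-dimensional polyhedral cone $\cC\subset V$. Write $F^\circ$ for the relative interior of a face $F$.

\begin{defn}\label{d:order}
For $J\subseteq S$, let $P_{\cC,J}$ be the set of orbits of the parabolic subgroup $W_J$ on the faces of $\cC$. Its \emph{tableau order} is generated by the relations $W_JF\le_t W_JF'$, where either $F\subseteq F'$, or $F'=s_\alpha F$ for a root $\alpha\in\Phi^+$ that is positive on $F^\circ$.
\end{defn}

Definition~\ref{d:cone} gives polynomial weights on this poset, with one variable for each conjugacy class of reflections. Let $\HLS_{\cC,J}$ be their $\HLS$ series, and let $Y_\alpha$ be the variable of $s_\alpha$.

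\begin{theorem}[Reciprocity for reflection groups]\label{t:cone}
For every finite reflection group $W$, invariant cone $\cC$ and subset $J\subseteq S$,
\[
 \HLS_{\cC,J}(\bfY^{-1};\bfX^{-1})=(-1)^{\dim V}X_{\hat1}\prod_{\alpha\in\Phi^+}Y_\alpha^{-1}\cdot\HLS_{\cC,J}(\bfY;\bfX).
\]
\end{theorem}

Finally, let $W$ be the Weyl group of a split connected reductive group $G$ with cocharacter lattice $\LL$, and let $\cC$ be a rational invariant cone in $V=\LL\otimes\RR$. Such cones exist whenever the center of $G$ has positive dimension; for semisimple $G$, use $G\times\mathrm{GL}_1$. Let $\cK$ be a non-archimedean local field, with ring of integers $\fo$ and residue field $\mathbb F_q$. Write $\Gr(\cC)$ for the union of the $G(\fo)$-orbits in $G(\cK)/G(\fo)$ indexed by points of $\cC\cap\LL$, and define $\Gr(\cC^\circ)$ likewise.

In Section~\ref{s:defs} we choose a suitable rational vector $p_F\in F^\circ$ for each face, a \emph{fine system}. We attach to every $z\in\Gr(\cC)$ a multichain $C(z)$ of faces, its \emph{tableau}. We also define two explicit series $\HLS_{G,\cC}$ and $\HLS^\circ_{G,\cC}$, which do not depend on $\cK$.

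\begin{theorem}[Reciprocity for reductive groups]\label{t:group}
For every such $G$ and $\cC$, and every fine system, the following hold.
\begin{enumerate}
\item We have $\sum_{z\in\Gr(\cC)}\bfX^{C(z)}=\HLS_{G,\cC}(q^{-1};\bfX)$, and the same sum over $\Gr(\cC^\circ)$ is $\HLS^\circ_{G,\cC}(q^{-1};\bfX)$.
\item Both series are rational functions, and
\[
 \HLS_{G,\cC}(Y^{-1};\bfX^{-1})=(-1)^{\dim V}\,Y^{-|\Phi^+|}\,\HLS^\circ_{G,\cC}(Y;\bfX).
\]
\item The series $\HLS_{G,\cC}$ is self-reciprocal if and only if $\cC^\circ\cap\LL=\nu p_{\cC}+(\cC\cap\LL)$ for some $\nu\in\NN$. In that case $\HLS^\circ_{G,\cC}=X_{\hat1}^\nu\HLS_{G,\cC}$.
\end{enumerate}
\end{theorem}

For $\mathrm{GL}_N$ and the orthant this recovers~\cite[Theorem~A]{MV}. For a torus it gives Stanley's reciprocity theorem for rational cones~\cite{St74}. Functional equations for general split groups go back to Igusa~\cite{Igusa}; see also Berman~\cite{Berman}. Those concern sums whose terms depend only on the $G(\fo)$-orbit of a point.

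As in~\cite{AB}, where the idea is credited to Sanyal, we deduce reciprocity from a formula for the inverse of the weight matrix. Part~(a) of Theorem~\ref{t:group} adapts the method of Gaussent and Littelmann~\cite{GL}, who count lifts of folded paths to a building one step at a time; see also Kapovich and Millson~\cite{KM}. Our paths follow flags of faces of $\cC$. This makes the local counts instances of the weights in Theorem~\ref{t:cone}, for varying reflection subgroups of $W$.

Section~\ref{s:prelim} collects notation and facts about invariant cones. Section~\ref{s:defs} defines the weights and proves Theorem~\ref{t:group}(a). Section~\ref{s:special} treats specializations. The reciprocity statements are proved in Section~\ref{s:proof}, and Section~\ref{s:further} closes with remarks and a problem.

\section{Preliminaries}\label{s:prelim}

\subsection{\texorpdfstring{$Y$}{Y}-analogs and chains}

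A bar denotes inversion of all the variables $\bfY$ and $\bfX$. A series $f$ is \emph{self-reciprocal} if $\bar f/f$ is a signed Laurent monomial. For a multichain $C=(c_1\le\dots\le c_k)$, put $\bfX^C\coloneqq X_{c_1}\cdots X_{c_k}$. The $Y$-binomial coefficient $\binom ba_Y$ is zero unless $0\le a\le b$, and satisfies
\begin{equation}\label{e:pascal}
 \binom{b+1}a_Y=\binom ba_Y+Y^{b+1-a}\binom b{a-1}_Y=Y^a\binom ba_Y+\binom b{a-1}_Y.
\end{equation}

\subsection{Reflection groups and Hecke algebras}

For the standard facts in this subsection, see~\cite{BB,Lusztig,Mac}. We view roots both as vectors and as linear forms on $V$. The simple roots are $\alpha_s$, and $\cD\coloneqq\{x:\alpha_s(x)\ge0\ \forall s\in S\}$ is the dominant chamber. The group $W$ carries the Bruhat order. Each double coset $W_JuW_I$ has a least and a greatest element, and both are order-preserving functions of $u$.

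Take variables $Y_s$, equal for conjugate reflections. Let $Y_u$ be the product of the $Y_s$ along a reduced word for $u$. For $I\subseteq S$, let $\pi_I\coloneqq\sum_{u\in W_I}Y_u$, and let $Y_I$ be the monomial of the longest element of $W_I$. Then
\begin{equation}\label{e:solomon}
 \bar\pi_I=\frac{\pi_I}{Y_I}\qquad\text{and}\qquad
 \sum_{L\subseteq I}\frac{(-1)^{|L|}}{\pi_L}=\frac1{\bar\pi_I}.
\end{equation}

The Hecke algebra $\cH$ over $\QQ(\bfY)$ has basis $(T_u)_{u\in W}$, with $T_uT_v=T_{uv}$ when lengths add, and $(T_s-Y_s)(T_s+1)=0$. The bar extends to a ring involution of $\cH$ with $\overline{T_s}=T_s^{-1}$, so $Y_s\overline{T_s}=T_s+1-Y_s$. Define $r_{u,v}\in\ZZ[\bfY]$ by
\[
 Y_v\overline{T_v}=\sum_u r_{u,v}T_u .
\]
Up to sign, these are the $R$-polynomials of~\cite{KL}. We have $r_{v,v}=1$. Moreover, $r_{u,v}$ has constant term $1$ if $u\le v$, and vanishes otherwise.

The idempotent $\eps_I\coloneqq\pi_I^{-1}\sum_{u\in W_I}T_u$ is bar-invariant, and $T_u\eps_I=\eps_IT_u=Y_u\eps_I$ for $u\in W_I$.

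\subsection{Faces of invariant cones}

Let $\cC$ be an invariant cone. Choose points $p_F\in F^\circ$ with $p_{uF}=up_F$ for all $u\in W$; for instance, add the unit vectors on the extreme rays of $F$. Call $F$ \emph{dominant} if $p_F\in\cD$. Each $W$-orbit of faces contains exactly one dominant face, the \emph{type} of its members. The stabilizer $W_e$ of a dominant face $e$ is that of $p_e$, so it is generated by $S_e\coloneqq\{s:\alpha_s(p_e)=0\}$. Put
\[
 S_e^\parallel\coloneqq\{s:\alpha_s\in\spn e\},\qquad S_e^\perp\coloneqq\{s:\alpha_s\perp e\}.
\]
These two sets commute elementwise. As $e$ grows, the first grows and the second shrinks. They are familiar as the type map of a reductive monoid~\cite{Renner}.

\begin{lemma}\label{l:faces}
\leavevmode
\begin{enumerate}
\item A root $\alpha$ vanishes at $p_F$ if and only if $\alpha\in\spn F$ or $\alpha\perp F$. Otherwise it has no zero on $F^\circ$. In particular, $S_e=S_e^\parallel\sqcup S_e^\perp$.
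\item If $e$ is dominant and $F\supseteq e$, then $uF$ is dominant for some $u\in W$ fixing $e$ pointwise. Hence every flag of faces is $W$-conjugate to a flag of dominant faces.
\item The faces of $\cC\cap\cD$ correspond to the pairs $(e,L)$ with $e$ dominant and $S_e^\perp\subseteq L\subseteq S_e$. The face $(e,L)$ has dimension $\dim e-|L\cap S_e^\parallel|$. It lies in $(f,L')$ if and only if $e\subseteq f$ and $L\supseteq L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha$ has a zero on $F^\circ$, then $s_\alpha F=F$, since distinct faces have disjoint relative interiors. Then $s_\alpha$ fixes $p_F$ and preserves $\spn F$, so $\alpha\in\spn F$ or $\alpha\perp F$. Conversely, in either case $s_\alpha$ preserves $\cC\cap\spn F=F$.

(b) Choose $u\in W_{S_e^\perp}$ with $\alpha_s(p_{uF})\ge0$ for all $s\in S_e^\perp$. It fixes $e$ pointwise, so $uF\supseteq e$. For $s\in S_e^\parallel$, part~(a) gives $\alpha_s(p_{uF})=0$. For $s\notin S_e$, the root $\alpha_s$ is positive at $p_e$, hence somewhere on $(uF)^\circ$. Thus $\alpha_s(p_{uF})\ge0$ by~(a).

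(c) Let $\cD_L^\circ$ be the set where $\alpha_s=0$ for $s\in L$ and $\alpha_s>0$ for $s\notin L$. The relative interiors of the faces of $\cC\cap\cD$ are the nonempty sets $F^\circ\cap\cD_L^\circ$. By~(a), nonemptiness forces $F=e$ to be dominant and $S_e^\perp\subseteq L\subseteq S_e$. The forms $\alpha_s$ with $s\in S_e^\parallel$ are linearly independent on $\spn e$ and vanish at $p_e$. Perturbing $p_e$ in $\spn e$ therefore realizes every such $L$, with the stated dimension. Finally, a point of $e^\circ\cap\cD_L^\circ$ lies in $f$ and in the closure of $\cD_{L'}^\circ$ exactly when $e\subseteq f$ and $L\supseteq L'$.
\end{proof}

\section{Main definitions and their geometric interpretations}\label{s:defs}

\subsection{Weights for multisets}

\begin{observation}\label{o:psi}
The polynomial $\psi^m_{a,b}(d;Y)$ vanishes if $a>b+d$, and has constant term $1$ otherwise. Hence, in $P_A$, the weight $w_{a,b}$ has constant term $1$ whenever $a\le_tb$. Also $w_{a,a}=1$.
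\end{observation}

Indeed, a nonzero summand in Definition~\ref{d:multiset} has $\max(0,a-b)\le k\le d$, and only $k=\max(0,a-b)$ contributes to the constant term.

\subsection{Weights for cones}

Fix $\cC$ and $J$. If $a\in P_{\cC,J}$ has type $e$, then $[a]\coloneqq\{u\in W:ue\in a\}$ is a $(W_J,W_e)$-double coset. Denote its least and greatest elements by $a_-$ and $a_+$. Single faces are regarded as elements of $P_{\cC,\varnothing}$.

\begin{lemma}\label{l:order}
Let $a$ and $b$ have types $e$ and $f$. Then $a\le_tb$ if and only if $e\subseteq f$ and $a_-\le b_+$. This is a partial order, whose least and greatest elements are given by the faces $\{0\}$ and $\cC$.
\end{lemma}

\begin{proof}
Write $a\preceq b$ for the stated condition. An inclusion of faces has the form $ue\subseteq uf$, by Lemma~\ref{l:faces}(b). If $\alpha\in\Phi^+$ and $\alpha(p_{ue})>0$, then $u^{-1}\alpha\in\Phi^+$, so $u<s_\alpha u$. Thus $\preceq$ contains the generating relations of $\le_t$.

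Let $a\preceq b\preceq c$ have types $e,f,g$. Write $b_-=tb_+vv'$ with $t\in W_J$, $v\in W_{S_f^\perp}\subseteq W_e$ and $v'\in W_{S_f^\parallel}\subseteq W_g$. Then
\[
 a_-\le\min(W_Jb_+W_e)\le tb_+v\le\max(W_Jb_-W_g)\le c_+ .
\]
So $\preceq$ is transitive, and $a\le_tb$ implies $a\preceq b$.

Conversely, let $a\preceq b$. A Bruhat chain from $a_-$ to $b_+$ has steps $u\to s_\alpha u$ with $\alpha,u^{-1}\alpha\in\Phi^+$. Then $\alpha(p_{ue})\ge0$, so each step either fixes $ue$ or is a generating relation. Together with $b_+e\subseteq b_+f$, this gives $a\le_tb$.

For equal types, $a\preceq b$ implies $a_-\le b_-$, which proves antisymmetry. The last claim holds since $\{0\}$ and $\cC$ have stabilizer $W$.
\end{proof}

Write $\eps_e$ for $\eps_{S_e}$. For $a$ of type $e$, let $M_a\coloneqq\eps_JT_{a_-}\eps_e$. These elements form a basis of $\eps_J\cH\eps_e$, and
\begin{equation}\label{e:Ma}
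 \eps_JT_u\eps_e=(Y_u/Y_{a_-})\,M_a\qquad(u\in[a]).
\end{equation}
Here $Y_u/Y_{a_-}$ is a monomial, of positive degree unless $u=a_-$.

\begin{defn}\label{d:cone}
For dominant faces $e\subseteq f$, put $\theta_{e,f}\coloneqq\pi_{S_f}/\pi_{S_e\cap S_f}$. For $b$ of type $f$ and any $v\in[b]$, define the weights $w_{a,b}$ by
\begin{equation}\label{e:hecke}
 \sum_{a\text{ of type }e}w_{a,b}M_a=\theta_{e,f}\,Y_v\,\eps_J\overline{T_v}\,\eps_f\eps_e .
\end{equation}
Put $w_{a,b}\coloneqq0$ if the type of $a$ is not contained in that of $b$.
\end{defn}

Applying the bar to~\eqref{e:Ma} shows that the choice of $v$ is immaterial. For $e=f$ we obtain, up to normalization, parabolic and double parabolic $R$-polynomials; see~\cite{Deodhar,Brenti,LS}. Parts~(c) and~(d) of the next lemma compute all the weights without using $\cH$.

\begin{lemma}\label{l:weights}
\leavevmode
\begin{enumerate}
\item If $a$ and $b$ have types $e\subseteq f$, then
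\[
 w_{a,b}=\frac1{\pi_{S_e\cap S_f}}\sum_{u\in[a]}\ \sum_{v\in b_+W_f}\frac{Y_u}{Y_{a_-}}\,\frac{Y_{b_+}}{Y_v}\,r_{u,v}.
\]
\item The weight $w_{a,b}$ lies in $\ZZ[\bfY]$. It has constant term $1$ if $a\le_tb$, and vanishes otherwise. Also $w_{a,a}=w_{\hat0,a}=1$.
\item For every face $F'\in b$ we have $w_{a,b}=\sum_{F\in a}(Y_{F_-}/Y_{a_-})\,w_{F,F'}$.
\item If $f$ is dominant, then $w_{F,f}$ is $1$ for $F\subseteq f$ and $0$ otherwise. If $\alpha_s(p_{F'})>0$, then
\[
 w_{F,sF'}=\begin{cases}(1-Y_s)w_{F,F'}+Y_sw_{sF,F'},&\text{if }\alpha_s(p_F)>0;\\ w_{sF,F'},&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v_0$ be the least element of $b_+W_f$. Since $\eps_f$ is bar-invariant, \eqref{e:solomon} gives
\[
 Y_{v_0}\overline{T_{v_0}}\,\eps_f=\frac{Y_{b_+}}{\pi_{S_f}}\sum_{v\in b_+W_f}\overline{T_v}.
\]
Substitute this in~\eqref{e:hecke}, expand each $\overline{T_v}$, and use~\eqref{e:Ma}.

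(b) We have $\theta_{e,f}\eps_f\eps_e=\sum_tT_t\eps_e$, where $t$ runs over the minimal representatives of $W_f/W_{S_e\cap S_f}$. With~\eqref{e:Ma}, this gives polynomiality. By~(a), the weight vanishes unless $a_-\le b_+$, and its constant term is that of $r_{a_-,b_+}$. Taking $v=a_-$ in~\eqref{e:hecke} gives $w_{a,a}=1$. For $e=\{0\}$, the right side of~\eqref{e:hecke} is $\eps_S=M_{\hat0}$.

(c) Multiply the case $J=\varnothing$ of~\eqref{e:hecke} on the left by $\eps_J$.

(d) Let $J=\varnothing$. For $v=1$, the right side of~\eqref{e:hecke} is $\sum_tT_t\eps_e=\sum_{F\in W_fe}M_F$. By Lemma~\ref{l:faces}(b), the faces of $f$ are exactly the members of the orbits $W_fe$ with $e\subseteq f$ dominant. This proves the first claim.

If $\alpha_s(p_{F'})>0$ and $v\in[F']$, then $sv>v$, so $Y_{sv}\overline{T_{sv}}=(T_s+1-Y_s)Y_v\overline{T_v}$. The element $(T_s+1-Y_s)M_F$ equals $M_{sF}+(1-Y_s)M_F$, or $M_F$, or $Y_sM_{sF}$, according as $\alpha_s(p_F)$ is positive, zero or negative. Comparing coefficients gives the recursion.
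\end{proof}

\begin{example}
Let $W=\langle s,t\rangle$ have type $B_2$, and let $\cC$ be the cone over a square, with $s$ fixing the dominant ray. Put $y=Y_s$ and $z=Y_t$. The four rays form a chain, as do the four two-dimensional faces. The weights from the rays (rows) to these faces (columns), both in increasing order, are
\[
 \begin{pmatrix}1&1&1-yz&1-yz\\1&1-y&1&1-yz\\0&1&1-z&1\\0&0&1&1\end{pmatrix}.
\]
\end{example}

\subsection{The series of a reductive group}

Let $G$, $\LL$ and $\cC$ be as in Theorem~\ref{t:group}, with root system $\Phi$. Choose the points $p_F$ rational, and set all $Y_s$ equal to $Y$. For $x\in V$, let
\[
 \Phi(x)\coloneqq\{\alpha\in\Phi:\alpha(x)\in\ZZ\},\qquad
 \ell_x(F)\coloneqq\#\{\alpha\in\Phi(x)\cap\Phi^+:\alpha(p_F)<0\}.
\]
Let $W(x)$ be the reflection group of $\Phi(x)$, with positive roots $\Phi(x)\cap\Phi^+$. It consists of the linear parts of the elements of the affine Weyl group $\Waff$ that fix $x$.

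The cone $\cC$ is also invariant under $W(x)$. Let $w^x_{F,F'}\in\ZZ[Y]$ be the weights of Definition~\ref{d:cone} for $W(x)$ and $J=\varnothing$. By Definition~\ref{d:order}, the tableau order for $W(x)$ is contained in that for $W$. Hence $w^x_{F,F'}=0$ unless $F\le_tF'$.

\begin{defn}\label{d:group}
Let $C=(c_1\le_t\dots\le_tc_k)$ be a multichain of nonzero faces, with $k\ge0$. Put $c_0\coloneqq\hat0$ and $x_j\coloneqq p_{c_1}+\dots+p_{c_j}$. Call $C$ \emph{integral} if $x_k\in\LL$. Define
\[
 \wt(C)\coloneqq\prod_{j=0}^{k-1}Y^{-\ell_{x_j}(c_{j+1})}\,w^{x_j}_{c_j,c_{j+1}},\qquad
 \HLS_{G,\cC}\coloneqq\sum_{C\text{ integral}}\wt(C)\,\bfX^C .
\]
Let $\HLS^\circ_{G,\cC}$ be the part of this sum with $c_k=\hat1$. The \emph{shape} of $C$ is $p_{e_1}+\dots+p_{e_k}$, where $e_j$ is the type of $c_j$.
\end{defn}

The shape lies in $e_k^\circ$. So it lies in $\cC^\circ$ exactly when $c_k=\hat1$.

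\begin{lemma}\label{l:unfold}
Let $e$ be dominant and $y\in e$. Let $\tau\in\Waff$ have linear part $t$, and put $x=\tau y$. If $F$ has type $f$ and $w^x_{te,F}\ne0$, then $F\in W(x)tf$. Consequently, an integral multichain of nonzero weight has its shape in $\LL$.
\end{lemma}

\begin{proof}
By Definition~\ref{d:cone} for $W(x)$, some $F'\in W(x)F$ contains $te$. By Lemma~\ref{l:faces}(b), $t^{-1}F'=uf$ for some $u\in W$ fixing $y$. Then $\tau u\tau^{-1}$ fixes $x$, so $tut^{-1}\in W(x)$ and $F'\in W(x)tf$.

Thus $F=t'f$, where $t'$ is the linear part of some $\tau'\in\Waff$ with $\tau'y=x$. Then $\tau'(y+p_f)=x+p_F$ and $y+p_f\in f$. By induction, if $\wt(C)\ne0$, then $x_k$ is $\Waff$-conjugate to the shape of $C$. The group $\Waff$ preserves $\LL$.
\end{proof}

By barycentric subdivision, each $\lambda\in\cC$ is uniquely a positive combination of the points $p_F$ along a flag of nonzero faces. If $\lambda\in\cD$, this flag is dominant, by uniqueness and Lemma~\ref{l:faces}(b). A \emph{wall} is a hyperplane $\{\alpha=n\}$ with $\alpha\in\Phi$ and $n\in\ZZ$.

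\begin{defn}\label{d:fine}
The system $(p_F)$ is \emph{fine} if every $\lambda\in\cC\cap\cD\cap\LL$ has the form $p_{e_1}+\dots+p_{e_k}$, with nonzero dominant faces $e_1\subseteq\dots\subseteq e_k$, and no wall strictly separates two consecutive partial sums $y_j\coloneqq p_{e_1}+\dots+p_{e_j}$, $0\le j\le k$.
\end{defn}

Any rational system becomes fine after division by a suitable integer. Indeed, there are finitely many flags, so the coefficients in $\lambda=\sum t_ep_e$ have a common denominator independent of $\lambda$. The path through the partial sums crosses a wall only at times $t$ with
\[
 \alpha\Bigl(\sum_{e'\subsetneq e}t_{e'}p_{e'}\Bigr)+t\,\alpha(p_e)\in\ZZ,\qquad\alpha(p_e)\ne0,
\]
and these times have a common denominator as well.

\subsection{Building interpretation}

We begin over a finite field. Let $\sG$ be the group of $\mathbb F_q$-points of a split connected reductive group with Weyl group $W$ and opposite standard Borel subgroups $\sB$ and $\sB^-$. For $p\in V$, let $\sP(p)$ be the parabolic subgroup whose roots are those with $\alpha(p)\ge0$.

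\begin{lemma}\label{l:finite}
Let $e\subseteq f$ be dominant faces, and let $u,v\in W$. Put $\sP^-=\sP(-p_e)$ and $\sP=\sP(p_f)$. The proportion of $\beta\in\sB$ with $u^{-1}\beta v\in\sP^-\sP$ is $w_{ue,vf}(q^{-1})$.
\end{lemma}

\begin{proof}
Put $Y=q^{-1}$, $a=ue$ and $b=vf$, and call the proportion $\omega$. Choose $g_1\in\sB u\sP^-$ and $g_2\in\sB v\sP$ uniformly and independently. Then $g_1^{-1}g_2$ lies in $\sP^-\sP$ with probability $\omega$, and conditionally it is uniform there. Since $\sP^-\sP=\sB^-W_eW_f\sB$ and $|\sB^-t\sB|=Y_t|\sB^-\sB|$,
\[
 \Pr\bigl(g_1^{-1}g_2\in\sB^-\sB\bigr)=\omega\,\frac{\pi_{S_e\cap S_f}}{\pi_{S_e}\pi_{S_f}}.
\]
On the other hand, for $u'\in[a]$ and $v'\in[b]$,
\[
 \Pr(g_1\in\sB u'\sB^-)=\frac{Y_{u'}}{Y_{a_-}\pi_{S_e}},\qquad
 \Pr(g_2\in\sB v'\sB)=\frac{Y_{b_+}}{Y_{v'}\pi_{S_f}}.
\]
Given these two events, $g_1^{-1}g_2\in\sB^-\sB$ has probability $r_{u',v'}(Y)$. This is the point count
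$|(\sB v'\sB\cap u'\sB^-\sB)/\sB|=q^{\ell(v')}r_{u',v'}(q^{-1})$
from~\cite[Appendix]{KL}, where $\ell$ is the length function. Sum over $u'$ and $v'$, and compare with Lemma~\ref{l:weights}(a).
\end{proof}

Let $\mathcal B$ be the extended Bruhat--Tits building of $G(\cK)$, with standard apartment $V$. The orbit of $0$ is $G(\cK)/G(\fo)$, and it is the disjoint union of the orbits $G(\fo)\lambda$ with $\lambda\in\cD\cap\LL$. Let $G'\subseteq G(\cK)$ be generated by the root subgroups and the $\fo$-points of the split maximal torus. Let $G_x$ be the stabilizer of $x$ in $G'$, so that $G_0=G(\fo)$. We use the following standard facts~\cite{BT}.
\begin{enumerate}[label=(B\arabic*)]
\item Every element of $\Waff$ is induced by an element of $G'$, and $G'$-conjugate points of $V$ are $\Waff$-conjugate. An element of $G'$ fixing $x,y\in V$ fixes every point of $V$ at which each root $\alpha$ takes a value between $\alpha(x)$ and $\alpha(y)$.
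\item For $x\in V$, the group $G_x$ surjects onto a finite split reductive group $\sG_x$ with root system $\Phi(x)$. The torus of $\sG_x$ lifts to elements fixing $V$. Its root subgroup for $\alpha$ lifts to elements of the corresponding root subgroup of $G'$ that fix $\{\alpha\ge\alpha(x)\}$ pointwise. If no wall strictly separates $x$ from $x+p$, then $G_x$ acts on the orbit of $x+p$ through $\sG_x$, with stabilizer $\sP(p)$.
\item Let $U\subseteq G'$ be generated by the positive root subgroups. For $z\in\mathcal B$, the orbit $Uz$ meets $V$ in exactly one point $\rho(z)$.
\end{enumerate}

Let $z=h\lambda\in\Gr(\cC)$, with $h\in G(\fo)$ and $\lambda$ dominant. Take $e_j$ and $y_j$ from Definition~\ref{d:fine}. Since $0\le\alpha(y_j)\le\alpha(\lambda)$ for $\alpha\in\Phi^+$, the points $z_j\coloneqq hy_j$ depend only on $z$, by~(B1). The \emph{tableau} $C(z)=(c_1,\dots,c_k)$ is defined by
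\[
 \rho(z_j)-\rho(z_{j-1})=p_{c_j}.
\]
The following proof shows that such faces $c_j$ exist, have types $e_j$, and form a multichain.

\begin{proof}[Proof of Theorem~\ref{t:group}(a)]
Fix $\lambda$, and let $\Omega_j$ be the $G(\fo)$-orbit of $(y_0,\dots,y_j)$. Thus $\Omega_k$ is in bijection with $G(\fo)\lambda$. Put $e_0=\{0\}$ and $y_{-1}=z_{-1}=0$. We count the extensions of a given $(z_0,\dots,z_j)\in\Omega_j$ to $\Omega_{j+1}$. Write $e=e_j$, $f=e_{j+1}$ and $y=y_j$.

We first show that $\eta$ is an extension if and only if
\begin{equation}\label{e:markov}
 (z_{j-1},z_j,\eta)\in G'\cdot(y-p_e,\,y,\,y+p_f).
\end{equation}
We may assume $z_i=y_i$ for all $i\le j$. Let $\mathsf H\subseteq\sP(-p_e)$ be the image in $\sG_y$ of the subgroup of $G'$ fixing $y_0,\dots,y_j$. The extensions form the $\mathsf H$-orbit of $y+p_f$, while~\eqref{e:markov} describes its $\sP(-p_e)$-orbit.

By~(B2), $\mathsf H$ contains the torus and the root subgroups for all roots in $\Phi(y)$ that are negative or orthogonal to $e$. In particular, it contains the unipotent radical of $\sP(-p_e)$. By Lemma~\ref{l:faces}(a), the root system of the Levi factor splits into two orthogonal parts: the roots orthogonal to $e$, and those in $\spn e$. Hence $\sP(-p_e)=\mathsf H\mathsf M$, where $\mathsf M$ is generated by the root subgroups of the second part. These roots lie in $\spn f$, so they vanish at $p_f$, and $\mathsf M$ fixes $y+p_f$. The two orbits therefore coincide.

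Condition~\eqref{e:markov} and the map $\rho$ are $U$-invariant, so we may assume $z_j=x\coloneqq\rho(z_j)$. By~(B1), $x=\tau y$ for some $\tau\in\Waff$, with linear part $t$. By Lemma~\ref{l:faces}(b) for $W(x)$, we can choose $\tau$ so that $e'=te$ and $f'=tf$ are dominant for $W(x)$. Now~\eqref{e:markov} says that $(z_{j-1},\eta)$ lies in the $\sG_x$-orbit of $(x-p_{e'},x+p_{f'})$.

Apply the Bruhat decomposition of $\sG_x$, with Borel subgroup $\sB$. After a further translation by $U\cap G_x$, we have $z_{j-1}=x-p_{ue'}$ for some $u\in W(x)$; so $c_j=ue'$. Similarly $\eta=\beta(x+p_{vf'})$ for some $v\in W(x)$ and $\beta\in\sB$, and then $\rho(\eta)=x+p_{vf'}$. For fixed $F=vf'$, these points form a Schubert cell of size $q^{\ell_x(F)}$. Such a point satisfies~\eqref{e:markov} exactly when $u^{-1}\beta v\in\sP(-p_{e'})\sP(p_{f'})$. By Lemma~\ref{l:finite} for $\sG_x$, the number of extensions with $c_{j+1}=F$ is
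\[
 q^{\ell_x(F)}\,w^x_{c_j,F}(q^{-1}).
\]
This also holds for faces $F$ of type $f$ outside $W(x)f'$, since both numbers are then zero, by Lemma~\ref{l:unfold}.

Multiply over $j$. Every $C(z)$ is a multichain, and it is integral since $\rho(z)\in\LL$. Each multichain $C$ of shape $\lambda$ is the tableau of exactly $\wt(C)|_{Y=1/q}$ points. By Lemma~\ref{l:unfold}, summing over $\lambda$ accounts for all nonzero terms in Definition~\ref{d:group}.
\end{proof}

\section{Specializations}\label{s:special}

\subsection{The orthant}

Let the symmetric group act on $\cC=\RR^N_{\ge0}$, with simple roots $x\mapsto x_{i+1}-x_i$. Identify faces with subsets $F\subseteq[N]$, and let $p_F$ be the indicator vector. The dominant faces are the final segments of $[N]$. The length of $F_-$ is
\[
 \inv F\coloneqq\#\{i<j:i\in F,\ j\notin F\}.
\]
Given $A$ with sum $N$, split $[N]$ into consecutive blocks of sizes $m_0,\dots,m_n$, and let $W_J$ preserve each block. Identify an orbit with the tuple $a\in P_A$ of its intersection sizes with the blocks. Let $\inv_AF$ count only the inversions within blocks.

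\begin{lemma}\label{l:orthant}
Under this identification, Definitions~\ref{d:multiset} and~\ref{d:cone} give the same weights when all $Y_i$ equal $Y$. In particular, the two tableau orders agree.
\end{lemma}

\begin{proof}
For $A=(1,\dots,1)$, Definition~\ref{d:multiset} gives the leg polynomial
\[
 \phi_{F,F'}=\prod_{i\in F\setminus F'}\bigl(1-Y^{|F'\cap[i-1]|-|F\cap[i-1]|}\bigr).
\]
This formula holds also for $F\not\le_tF'$, when one factor is $1-Y^0$. If $F'$ is a final segment, then $F\le_tF'$ means $F\subseteq F'$. So $\phi$ has the initial values of Lemma~\ref{l:weights}(d).

For the recursion with $s=(i,i+1)$, only the factors at $i$ and $i+1$ matter. Put $d=|F'\cap[i-1]|-|F\cap[i-1]|$. In terms of the indicator vectors at these two positions, the product of those factors is
\[
 \begin{array}{c|cccc}
 &F=00&F=01&F=10&F=11\\\hline
 F'=01&1&1&1-Y^d&1-Y^d\\
 F'=10&1&1-Y^{d+1}&1&1-Y^d
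 \end{array}
\]
The recursion follows, since $1-Y^{d+1}=(1-Y)+Y(1-Y^d)$. Thus $w_{F,F'}=\phi_{F,F'}$.

For general $A$, Lemma~\ref{l:weights}(c) now reads
\begin{equation}\label{e:fusion}
 w_{a,b}=\sum_{F\in a}Y^{\inv_AF}\phi_{F,F'}\qquad(F'\in b).
\end{equation}
The sum vanishes unless $a\le_tb$ in $P_A$, and it factors over the blocks. Let $F'$ consist of the last $b_i$ letters of each block, and put $d=s_i(b)-s_i(a)$. Suppose $F$ contains $k$ of the first $m_i-b_i$ letters of block $i$. These contribute $\prod_{j<k}(1-Y^{d-j})$ to $\phi$. The inversions within the two parts of the block contribute $\binom{m_i-b_i}k_Y\binom{b_i}{a_i-k}_Y$, and there are $k(b_i-a_i+k)$ inversions between the parts. Summing over $k$ gives $\psi^{m_i}_{a_i,b_i}(d;Y)$.

Each order is the support of its weights, so the orders agree.
\end{proof}

Summations such as~\eqref{e:fusion} are known as \emph{fusion} in the theory of vertex models~\cite{BP}. Sums of the same kind as $\psi$ occur in Van Peski's formula for principally specialized skew Hall--Littlewood polynomials~\cite[Proposition~3.2]{VP}.

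\begin{corollary}\label{c:flags}
Let $0\ne\mathcal V_0\subsetneq\dots\subsetneq\mathcal V_n=\fo^N$ be direct summands, where $\mathcal V_i$ has rank $m_0+\dots+m_i$. For a sublattice $\mathcal L\subseteq\fo^N$ of finite index, let the partition $\lambda^{(i)}$ be the type of $\mathcal V_i/(\mathcal L\cap\mathcal V_i)$. Put $\delta(a)\coloneqq\sum_{i\le j}a_i(m_j-a_j)$. For variables $\zeta_{i,j}$, with $\zeta_{i,0}\coloneqq1$,
\[
 \sum_{\mathcal L}\prod_{i=0}^n\prod_{j\ge1}\zeta_{i,j}^{\lambda^{(i)}_j-\lambda^{(i)}_{j+1}}
 =\HLS_A\Bigl(q^{-1},\dots,q^{-1};\Bigl(q^{\delta(a)}\prod_{i=0}^n\zeta_{i,s_{i+1}(a)}\Bigr)_a\Bigr).
\]
\end{corollary}

\begin{proof}
The case of a complete flag is~\cite[Theorem~B]{MV}. Refine our flag to a complete one, set the extra variables to $1$, and put $Y=q^{-1}$. For each multichain $(c_1,\dots,c_k)$ in $P_A\setminus\{\hat0\}$, we must show that
\[
 \sum_{F_1\in c_1,\dots,F_k\in c_k}\ \prod_{j=1}^kY^{\delta(c_j)-\inv F_j}\phi_{F_{j-1},F_j}=\prod_{j=0}^kw_{c_j,c_{j+1}},
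\]
where $F_0=\varnothing$, $c_0=\hat0$ and $c_{k+1}=\hat1$. Write $F^c$ for the complement of $F$. Then $\delta(c_j)-\inv F_j=\inv_AF_j^c$ and $\phi_{F,F'}=\phi_{F'^c,F^c}$. Summing over $F_k,\dots,F_1$ in turn, \eqref{e:fusion} turns the left side into $\prod_{j=0}^kw_{A-c_{j+1},A-c_j}$.

Evaluating $\sum_{F\in a,F'\in b}Y^{\inv_AF+\inv_AF'^c}\phi_{F,F'}$ in both orders gives
\[
 w_{a,b}\prod_i\binom{m_i}{b_i}_Y=w_{A-b,A-a}\prod_i\binom{m_i}{a_i}_Y .
\]
The binomial factors telescope along the chain, which proves the identity.
\end{proof}

\subsection{Other cases}

For $G=\mathrm{GL}_N$ and the orthant, the indicator vectors form a fine system, and $W(x_j)=W$ for all $j$. Hence $\HLS_{G,\cC}$ is the series of~\cite{MV} with $X_F$ replaced by $Y^{-\inv F}X_F$. Theorem~\ref{t:group}(c) applies with $\nu=1$.

If $G$ is a torus, replace $X_F$ by the monomial with exponent $p_F$. The two series become the generating functions of $\cC\cap\LL$ and $\cC^\circ\cap\LL$, and Theorem~\ref{t:group}(b) becomes Stanley's reciprocity theorem.

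For any $W$, Lemma~\ref{l:weights}(d) shows that at $\bfY=\mathbf1$ the weight $w_{F,F'}$ is the indicator of $F\subseteq F'$. So Theorem~\ref{t:cone} deforms the reciprocity for chains in the Eulerian face lattice of $\cC$.

\section{Proof of reciprocity}\label{s:proof}

Lemma~\ref{l:chains} reduces reciprocity to a matrix inversion. We perform the inversion for multisets in Lemmas~\ref{l:local} and~\ref{l:extend}, and for cones in Lemmas~\ref{l:euler} and~\ref{l:kernel}.

\subsection{Zeta and M\"obius matrices}

A matrix $Z=(z_{a,b})$ indexed by a finite poset is \emph{unitriangular} if $z_{a,a}=1$, and $z_{a,b}=0$ for $a\not\le b$. The next lemma is a form of the argument in~\cite[Section~5]{AB}. We need it over noncommutative rings.

\begin{lemma}\label{l:chains}
Let $R$ be a ring with an automorphism $*$, and let $Z$ be unitriangular over $R$. Suppose that $\xi_a\in R$ and $\kappa_a\in R^\times$ satisfy
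\[
 z_{a,b}^*=\kappa_a(Z^{-1})_{a,b}\,\kappa_b^{-1},\qquad \xi_a^*=-\kappa_a(1+\xi_a)\kappa_a^{-1}
\]
for all $a,b$. For $a<b$, put
\[
 \Sigma_{a,b}\coloneqq\sum_{k\ge0}\ \sum_{a<c_1<\dots<c_k<b}z_{a,c_1}\xi_{c_1}z_{c_1,c_2}\cdots\xi_{c_k}z_{c_k,b}.
\]
Then $\Sigma_{a,b}^*=-\kappa_a\Sigma_{a,b}\kappa_b^{-1}$, and hence
\begin{equation}\label{e:master}
 \bigl(\Sigma_{a,b}(1+\xi_b)\bigr)^*=\kappa_a\,\Sigma_{a,b}\,\xi_b\,\kappa_b^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $U=Z-I$, $\Xi=\diag(\xi_a)$ and $K=\diag(\kappa_a)$. The $\Sigma_{a,b}$ are entries of the finite geometric series $\Sigma=U(I-\Xi U)^{-1}$. By assumption, $K^{-1}U^*K=-UZ^{-1}$ and $K^{-1}\Xi^*K=-(I+\Xi)$, where $*$ acts entrywise. Therefore
\[
 K^{-1}\Sigma^*K=-UZ^{-1}\bigl(I-(I+\Xi)UZ^{-1}\bigr)^{-1}=-U\bigl(Z-(I+\Xi)U\bigr)^{-1}=-\Sigma.\qedhere
\]
\end{proof}

Adapting a term of Stanley~\cite{St92}, call a unitriangular matrix $(w_{a,b})$ over $\ZZ[\bfY]$ a \emph{$\kappa$-kernel} if the $\kappa_a$ are signed monomials and
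\begin{equation}\label{e:kernel}
 \sum_bw_{a,b}\,\frac{\kappa_c}{\kappa_b}\,\overline{w_{b,c}}=\delta_{a,c}\qquad(\forall\,a,c).
\end{equation}
Lemma~\ref{l:chains} applies to such a matrix, with $*$ the bar and $\xi_a=X_a/(1-X_a)$. The $\HLS$ series is $\Sigma_{\hat0,\hat1}(1+\xi_{\hat1})$, so~\eqref{e:master} gives
\begin{equation}\label{e:recip}
 \overline{\HLS}=\kappa_{\hat0}\,\kappa_{\hat1}^{-1}X_{\hat1}\cdot\HLS .
\end{equation}

\subsection{Zeta and M\"obius matrices over \texorpdfstring{$P_A$}{PA}}

Fix $m$. Define matrices indexed by $\{0,\dots,m\}$:
\[
 \Psi(d)\coloneqq\bigl(\psi^m_{a,b}(d;Y)\bigr),\qquad
 D\coloneqq\diag\bigl((-1)^aY^{\binom a2}\bigr),\qquad
 \widetilde\Psi(d)\coloneqq Y^{md}D^{-1}\overline{\Psi(d)}D .
\]

\begin{lemma}\label{l:local}
There is a matrix $\widetilde E$ such that $\Psi(d)\widetilde\Psi(d')=\widetilde E^{\,d+d'}$ for all $d,d'\ge0$.
\end{lemma}

\begin{proof}
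Let $E$ be the bidiagonal matrix with $E_{b,b}=Y^{m-b}$ and $E_{b+1,b}=1-Y^{m-b}$. We claim that $\Psi(d+1)=\Psi(d)E$.

Write $\psi^m_{a,b}(d;Y)=\sum_kc_k(a,b)h_k(d)$, with $h_k(d)=\prod_{j<k}(1-Y^{d-j})$ and the coefficients of Definition~\ref{d:multiset}. Since $h_k(d+1)=Y^kh_k(d)+(1-Y^k)h_{k-1}(d)$, it suffices to show that
\begin{equation}\label{e:ck}
 (Y^k-Y^{m-b})c_k(a,b)+(1-Y^{k+1})c_{k+1}(a,b)=(1-Y^{m-b})c_k(a,b+1).
\end{equation}
Put
\[
 \gamma\coloneqq(1-Y^{m-b-k})\binom{m-b}k_Y=(1-Y^{k+1})\binom{m-b}{k+1}_Y=(1-Y^{m-b})\binom{m-b-1}k_Y.
\]
The three terms of~\eqref{e:ck} are $\gamma Y^{k(b-a+k+1)}$ times
\[
 \binom b{a-k}_Y,\qquad Y^{b-a+k+1}\binom b{a-k-1}_Y,\qquad\binom{b+1}{a-k}_Y,
\]
respectively. So~\eqref{e:ck} follows from~\eqref{e:pascal}.

Thus $\Psi(d)=QE^d$, where $Q=\Psi(0)=\bigl(\binom ba_Y\bigr)$. The $q$-binomial theorem gives the classical inversion $Q^{-1}=D^{-1}\overline QD$; see the proof of~\cite[Lemma~5.3]{AB}. Hence $\widetilde\Psi(d)=Q^{-1}\widetilde E^d$, where $\widetilde E\coloneqq Y^mD^{-1}\overline ED$ is bidiagonal with $\widetilde E_{a,a}=Y^a$ and $\widetilde E_{a+1,a}=1-Y^{m-a}$. By the two rules in~\eqref{e:pascal}, both $QE$ and $\widetilde EQ$ have $(a,b)$ entry
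\[
 \binom{b+1}a_Y-Y^{m-a+1}\binom b{a-1}_Y .
\]
So $QEQ^{-1}=\widetilde E$, and $\Psi(d)\widetilde\Psi(d')=QE^dQ^{-1}\widetilde E^{d'}=\widetilde E^{d+d'}$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $w$ be a $\kappa$-kernel on $P$, let $h\colon P\to\NN_0$ be order-preserving, and let $Y$ be a new variable. Order $P\times\{0,\dots,m\}$ by
\[
 (a,i)\le(b,j)\iff a\le b\ \text{ and }\ h(a)+i\le h(b)+j .
\]
Put $w^+_{(a,i),(b,j)}\coloneqq w_{a,b}\,\psi^m_{i,j}(h(b)-h(a);Y)$ for $a\le b$, and zero otherwise. Then $w^+$ is a $\kappa^+$-kernel, where $\kappa^+_{(a,i)}\coloneqq\kappa_a(-1)^iY^{\binom i2+mh(a)}$.
\end{lemma}

\begin{proof}
The matrix $w^+$ is unitriangular by Observation~\ref{o:psi}. For the pair $(a,i),(c,k)$, the left side of~\eqref{e:kernel} is
\[
 \sum_{a\le b\le c}w_{a,b}\frac{\kappa_c}{\kappa_b}\overline{w_{b,c}}\cdot\Bigl(\Psi\bigl(h(b)-h(a)\bigr)\widetilde\Psi\bigl(h(c)-h(b)\bigr)\Bigr)_{i,k}.
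\]
By Lemma~\ref{l:local}, the last factor is $(\widetilde E^{h(c)-h(a)})_{i,k}$, which does not depend on $b$. The sum is therefore $\delta_{a,c}\delta_{i,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:multiset}]
Start from the one-element poset, and add the coordinates one at a time using Lemma~\ref{l:extend}. When adding coordinate $j$ of factor $i$, take $m=m_{i,j}$, $Y=Y_{i,j}$, and let $h$ be the sum of the earlier coordinates of that factor. This produces the poset and weights of Definition~\ref{d:multiset}. They form a $\kappa$-kernel with $\kappa_{\hat0}=1$ and $\kappa_{\hat1}=(-1)^NK(\bfY)$. Now apply~\eqref{e:recip}.
\end{proof}

\subsection{Zeta and M\"obius matrices over \texorpdfstring{$P_{\cC,J}$}{P(C,J)}}

In this subsection $e,f,g$ are dominant faces. For $e\subseteq f$, put $I(e,f)\coloneqq S_e^\perp\cap S_f^\parallel$.

\begin{lemma}\label{l:euler}
For $e\subseteq g$,
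\[
 \sum_{e\subseteq f\subseteq g}\frac{(-1)^{\dim g-\dim f}}{\pi_{I(e,f)}\,\bar\pi_{I(f,g)}}=\delta_{e,g}.
\]
\end{lemma}

\begin{proof}
Since $I(e,e)=\varnothing$, we may assume $e\ne g$. Fix $L\subseteq I(e,g)$. In the face lattice of $\cC\cap\cD$, consider the interval from $(e,S_e^\perp)$ to $(g,S_g^\perp\cup L)$. By Lemma~\ref{l:faces}(c), it consists of the faces $(f,S_f^\perp\cup L')$ with
\[
 e\subseteq f\subseteq g,\qquad L\setminus S_f^\perp\subseteq L'\subseteq I(e,f).
\]
Such a face has dimension $\dim f-|L'|$. By the Euler relation, the sum of $(-1)^{\dim f-|L'|}$ over this interval is zero.

For fixed $f$, the sum over $L'$ vanishes unless $L\setminus S_f^\perp=I(e,f)$. This condition means that $L=I(e,f)\sqcup L''$ with $L''\subseteq I(f,g)$. Hence
\[
 \sum_{f:\ I(e,f)\subseteq L\subseteq I(e,f)\cup I(f,g)}(-1)^{\dim f-|I(e,f)|}=0 .
\]
Multiply by $(-1)^{|L|}/\pi_L$, and sum over all $L\subseteq I(e,g)$. The sets $I(e,f)\subseteq S_f^\parallel$ and $I(f,g)\subseteq S_f^\perp$ commute, so $\pi_L=\pi_{I(e,f)}\pi_{L''}$. We obtain
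\[
 \sum_{e\subseteq f\subseteq g}\frac{(-1)^{\dim f}}{\pi_{I(e,f)}}\sum_{L''\subseteq I(f,g)}\frac{(-1)^{|L''|}}{\pi_{L''}}=0,
\]
and~\eqref{e:solomon} evaluates the inner sum.
\end{proof}

\begin{lemma}\label{l:kernel}
The weights of Definition~\ref{d:cone} form a $\kappa$-kernel, where $\kappa_b\coloneqq(-1)^{\dim f}\,Y_{b_-}Y_{S_f^\parallel}$ for $b$ of type $f$.
\end{lemma}

\begin{proof}
Unitriangularity is part of Lemma~\ref{l:weights}(b). Define a semilinear map $\sigma$ on the external direct sum $\bigoplus_e\eps_J\cH\eps_e$ as follows. For $h$ in the summand $f$, the $e$-component of $\sigma(h)$ is
\[
 (-1)^{\dim f}\,Y_{S_f^\parallel}^{-1}\,\theta_{e,f}\,\bar h\,\eps_e
\]
if $e\subseteq f$, and zero otherwise. Taking $v=b_-$ in~\eqref{e:hecke} gives $\sigma(M_b)=\kappa_b^{-1}\sum_aw_{a,b}M_a$. So~\eqref{e:kernel} is equivalent to $\sigma^2=1$.

Let $h$ lie in the summand $g$, and let $e\subseteq f\subseteq g$. We have $\eps_f=\eps_{S_f^\parallel}\eps_{S_f^\perp}$, with $S_f^\parallel\subseteq S_g$ and $S_f^\perp\subseteq S_e$. Hence $h\eps_f\eps_e=h\eps_e$. The $e$-component of $\sigma^2(h)$ is therefore $h\eps_e$ times
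\begin{equation}\label{e:scalar}
 \sum_{e\subseteq f\subseteq g}(-1)^{\dim g-\dim f}\,\theta_{e,f}\,\frac{Y_{S_g^\parallel}}{Y_{S_f^\parallel}}\,\bar\theta_{f,g}.
\end{equation}
The set $S_e\cap S_f$ is the disjoint union of the pairwise commuting sets $S_e^\parallel$, $I(e,f)$ and $S_f^\perp$. Together with~\eqref{e:solomon}, this gives
\[
 \theta_{e,f}=\frac{\pi_{S_f^\parallel}}{\pi_{S_e^\parallel}\,\pi_{I(e,f)}},\qquad
 \frac{Y_{S_g^\parallel}}{Y_{S_f^\parallel}}\,\bar\theta_{f,g}=\frac{\pi_{S_g^\parallel}}{\pi_{S_f^\parallel}\,\bar\pi_{I(f,g)}}.
\]
By Lemma~\ref{l:euler}, the sum~\eqref{e:scalar} equals $\delta_{e,g}$. Thus $\sigma^2(h)=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
In Lemma~\ref{l:kernel} we have $\kappa_{\hat0}=1$ and $\kappa_{\hat1}=(-1)^{\dim V}Y_S$, where $Y_S=\prod_{\alpha\in\Phi^+}Y_\alpha$. Apply~\eqref{e:recip}.
\end{proof}

\subsection{Proof of reciprocity for reductive groups}

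The weights now depend on the position along the path. We record this position by using matrices as coefficients.

\begin{proof}[Proof of Theorem~\ref{t:group}(b)]
The group $\Gamma\coloneqq(\LL+\sum_F\ZZ p_F)/\LL$ is finite. The root system $\Phi(x)$ depends only on the class of $x$ in $\Gamma$, and $\Phi(-x)=\Phi(x)$. By Lemma~\ref{l:kernel} for $W(x)$, the weights $w^x$ form a $\kappa^x$-kernel, where
\[
 \kappa^x_F=(-1)^{\dim F}\,Y^{\ell_x(F)+n_x(F)},\qquad n_x(F)\coloneqq|\Phi(x)\cap\Phi^+\cap\spn F| .
\]
Roots in $\spn F$ vanish at $p_F$, so $n_{x+p_F}(F)=n_x(F)$.

Let $R$ be the ring of $\Gamma\times\Gamma$ matrices over $\QQ(Y,\bfX)$, with the automorphism $(M^*)_{x,y}\coloneqq\overline{M_{-x,-y}}$. Define elements of $R$ by
\[
 z_{F,F'}\coloneqq\diag(w^x_{F,F'})_{x\in\Gamma},\qquad\kappa_F\coloneqq\diag(\kappa^x_F)_{x\in\Gamma}.
\]
Since $w^{-x}=w^x$, they satisfy the first hypothesis of Lemma~\ref{l:chains}.

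Let $\sX_F\in R$ have the entry $Y^{-\ell_x(F)}X_F$ at $(x,x+p_F)$ for each $x$, and zeros elsewhere. Both $\sX_F^*$ and $\kappa_F\sX_F^{-1}\kappa_F^{-1}$ are supported on the positions $(x+p_F,x)$, and both have the entry $Y^{\ell_{x+p_F}(F)}X_F^{-1}$ there. So they are equal. Hence $\xi_F\coloneqq\sX_F(1-\sX_F)^{-1}$ satisfies the second hypothesis of Lemma~\ref{l:chains}.

By Lemma~\ref{l:weights}, $z_{F,F}=z_{F,\hat1}=1$. Expanding each $\xi_F$ as a geometric series therefore gives
\[
 \HLS_{G,\cC}=\bigl(\Sigma_{\hat0,\hat1}(1+\xi_{\hat1})\bigr)_{0,0},\qquad
 \HLS^\circ_{G,\cC}=\bigl(\Sigma_{\hat0,\hat1}\,\xi_{\hat1}\bigr)_{0,0};
\]
the $(0,0)$ entry selects exactly the integral multichains. This proves rationality. The functional equation is the $(0,0)$ entry of~\eqref{e:master}, since $\kappa_{\hat0}=1$ and $\kappa^0_{\hat1}=(-1)^{\dim V}Y^{|\Phi^+|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:group}(c)]
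Suppose that $\cC^\circ\cap\LL=\nu p_\cC+(\cC\cap\LL)$. Then $\nu p_\cC\in\LL$, so appending $\nu$ copies of $\hat1$ to a multichain changes neither its integrality nor its weight.

Let $C$ be integral of nonzero weight, with shape $\lambda$ and exactly $t\ge1$ copies of $\hat1$. By Lemma~\ref{l:unfold}, $\lambda\in\cC^\circ\cap\LL$, so $\lambda-\nu p_\cC\in\cC$. If $t<\nu$, then $\lambda-tp_\cC\in\cC^\circ$. This is impossible, since that point is the shape of a multichain not containing $\hat1$. Hence $t\ge\nu$, and $\HLS^\circ_{G,\cC}=X_{\hat1}^\nu\HLS_{G,\cC}$. Self-reciprocity follows from~(b).

Conversely, self-reciprocity and~(b) give $\HLS^\circ_{G,\cC}=\mu\HLS_{G,\cC}$ for a signed monomial $\mu$. Since $\HLS_{G,\cC}$ has constant term $1$, the monomial $\mu$ is a term of $\HLS^\circ_{G,\cC}$, and its $\bfX$-part divides that of every term. Some term is a power of $X_{\hat1}$, so $\mu=X_{\hat1}^\nu$ with $\nu\ge1$.

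The integral multichains of dominant faces have weight $1$. By fineness, they correspond bijectively to their shapes in $\cC\cap\cD\cap\LL$. Comparing these terms gives
\[
 \cC^\circ\cap\cD\cap\LL=\nu p_\cC+(\cC\cap\cD\cap\LL).
\]
Apply $W$, which fixes $p_\cC$, to finish the proof.
\end{proof}

\section{Further discussion}\label{s:further}

Lemma~\ref{l:chains} holds for every pair $a<b$. So Theorems~\ref{t:multiset} and~\ref{t:cone} extend to every interval $[a,b]$, with the factor $\kappa_a\kappa_b^{-1}X_b$. The two theorems also combine. Applying Lemma~\ref{l:extend} to $P_{\cC,J}$, starting with $h=\dim$, gives a self-reciprocal series in which an arbitrary invariant cone replaces the letter $0$, while every further letter keeps its own variable.

Adin and Bauer~\cite[Section~6]{AB} observe that their reciprocity resembles duality for Eulerian posets, although their posets are not Eulerian. When the variables are equal, Lemma~\ref{l:euler} accounts for this. The relevant Eulerian poset is the face lattice of $\cC\cap\cD$.

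The condition in Theorem~\ref{t:group}(c) can be met by some fine system exactly when $\cC$ is Gorenstein, that is, when $\cC^\circ\cap\LL=x+(\cC\cap\LL)$ for some $x$. Indeed, such an $x$ is unique, hence fixed by $W$, and we may take $p_\cC$ proportional to it.

Theorem~\ref{t:cone} has one variable for each conjugacy class of reflections. For the orthant, Theorem~\ref{t:multiset} has more, one for each letter. We have not found such a refinement for general cones.

\begin{problem}
Determine the invariant cones for which the weights of Definition~\ref{d:cone} refine to a kernel in which conjugate reflections carry different variables. Is this possible for the cones over cubes and cross-polytopes?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB} R.~M. Adin and T.~Bauer, \emph{Reciprocity of skew Hall--Littlewood--Schubert series}, arXiv:2603.29728.

\bibitem{Berman} M.~Berman, \emph{Uniformity and functional equations for local zeta functions of $\mathfrak K$-split algebraic groups}, Amer. J. Math. 133 (2011).

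\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BP} A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem{Brenti} F.~Brenti, \emph{Kazhdan--Lusztig and $R$-polynomials, Young's lattice, and Dyck partitions}, Pacific J. Math. 207 (2002).

\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES 41 (1972) and 60 (1984).

\bibitem{CSV} A.~Carnevale, M.~M. Schein and C.~Voll, \emph{Generalized Igusa functions and ideal growth in nilpotent Lie rings}, Algebra Number Theory 18 (2024).

\bibitem{Deodhar} V.~V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II}, J. Algebra 111 (1987).

\bibitem{GL} S.~Gaussent and P.~Littelmann, \emph{One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall--Littlewood polynomials}, arXiv:1004.0066.

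\bibitem{Igusa} J.-I. Igusa, \emph{Universal $p$-adic zeta functions and their functional equations}, Amer. J. Math. 111 (1989).

\bibitem{KM} M.~Kapovich and J.~J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008).

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{LS} J.~Lambright and M.~Skandera, \emph{Combinatorial formulas for double parabolic $R$-polynomials}, DMTCS Proc. AN (FPSAC 2010).

\bibitem{Lusztig} G.~Lusztig, \emph{Hecke Algebras with Unequal Parameters}, Amer. Math. Soc., 2003.

\bibitem{Mac} I.~G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).

\bibitem{MV} J.~Maglione and C.~Voll, \emph{Hall--Littlewood polynomials, affine Schubert series, and lattice enumeration}, arXiv:2410.08075.

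\bibitem{Renner} L.~E. Renner, \emph{Linear Algebraic Monoids}, Springer, 2005.

\bibitem{St74} R.~P. Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. 14 (1974).

\bibitem{St92} R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992).

\bibitem{VP} R.~Van Peski, \emph{Hall--Littlewood polynomials, boundaries, and $p$-adic random matrices}, arXiv:2112.02147.

\end{thebibliography}

\end{document}
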